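\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\Lref}{\Lambda^{\mathrm{ref}}}
\newcommand{\Lmeas}{\Lambda^{\mathrm{meas}}}
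\newcommand{\rec}{\mathrm{rec}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\title{Linear and H\"older-Stable Reconstruction from\\ an Arbitrary Boundary Patch with\\ Randomly Distributed Resonant Droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of an acoustic coefficient $n^2$ from measurements at one frequency, after the injection of small resonant droplets. Anjana E.~J. and Sini asked whether a weakly damped resonance can remove the nonlinearity and the instability of this Calder\'on problem at the same time. We prove that it can, even when sources and receivers are confined to an arbitrarily small boundary patch $\Gamma$. For every smooth connected domain $\Omega\subset\R^3$ and every $\Gamma$, we construct a positive droplet density which bends the effective rays back to $\Gamma$. The centers are sampled independently from this density, and their positions are not known. With high probability, a fixed linear operator applied to the local Neumann-to-Dirichlet map recovers $n^2$ in all of $\Omega$, with an error bounded by powers of the noise level and of the droplet size. The coefficient may be discontinuous, and it is not assumed to be known near the boundary. The proof uses a new estimate, with a polynomial weight, for the geodesic ray transform up to an inaccessible concave boundary.
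\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the results}

\subsection{The inverse problem and related works}

In the Calder\'on problem, a coefficient inside a body is sought from the response of its boundary. Uniqueness from the full boundary map goes back to Sylvester and Uhlmann \cite{SU}. Uniqueness from an arbitrary boundary patch has recently been announced for smooth metrics \cite{OpenAI}. Three difficulties remain when one wants to compute the coefficient. The data depend on it nonlinearly. The stability is logarithmic \cite{Alessandrini}, and this cannot be improved \cite{Mandache}. Finally, only a small part of the boundary is usually accessible.

Ghandriche and Sini \cite{GS} proposed to change the experiment by injecting a periodic cluster of resonant droplets; see \cite{DST} for an elastic version. Anjana E.~J. and Sini \cite{AS} treated well-separated random centers with a prescribed density $\rho$. They obtained the effective operator $-\Delta+P^2\rho-\omega^2n^2$, whose boundary map can be linearized for large $P$. The instability persists in that regime. Their reconstruction uses the whole boundary and a nonlinear correction. To reach an accuracy polynomial in $1/P$, it takes the droplet size and the noise smaller than $\exp(-P^2)$. The introduction of \cite{AS} argues that one side of the resonance gives linearity and the other gives stability. It leaves open whether a small damping could give both.

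Our purpose is to answer this question, and to remove the third difficulty as well. We tune the droplets so that the effective operator is $-\Delta-(P+\ii)^2\rho-\omega^2n^2$. The damping makes multiple scattering by $n^2$ negligible. The large real part makes waves travel along the geodesics of the metric $\rho\dd x^2$, although the incident frequency stays bounded. The main observation is that $\rho$ can be used to design this geometry. If $\rho$ is a suitably convexified Carleman weight, then the rays launched from the patch sweep the whole domain and return to the patch. This requires no convexity or topological condition on the domain.

Several ingredients come from earlier work. The high-index effective medium on one side of a subwavelength resonance appears in \cite{AZ}, and independent small obstacles are treated in \cite{FOT}. The Born approximation at the complex wave number $P+\ii$ is due to Isozaki \cite{Isozaki}. Stability at large frequency was studied by Isakov \cite{Isakov}. For an arbitrary patch it was studied by Krupchyk and Uhlmann \cite{KU}, for potentials known near the boundary and with a constant growing exponentially in the frequency. The reduction to the geodesic ray transform at a large fixed frequency, with full data, is used in \cite{UW,MSS}. Our density is built from the weight function of Fursikov and Imanuvilov \cite{FI}, and conformal metrics of negative curvature are obtained from functions without critical points in \cite{Yuan}.

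The inversion of the ray transform under a convexity condition is due to Uhlmann and Vasy \cite{UV}; see also \cite{Vasy}. Their estimates carry an exponentially vanishing weight at the edge of the region covered by the rays. Here this edge is the inaccessible boundary, and such a weight would lead to a logarithmic error. We therefore prove an estimate with a polynomial weight, Proposition~\ref{prop:ray}.

\subsection{The acoustic model}

Let $\Omega\subset\R^3$ be a bounded connected domain with $C^\infty$ boundary, and let $\Gamma\subset\partial\Omega$ be nonempty and open. The mass density is a constant $r_0>0$. We fix $0<\sigma<1/2$ and $C_n>0$, and consider all coefficients with
\begin{equation}\label{eq:class}
 \|n^2\|_{L^\infty(\Omega)}+\|n^2\|_{H^\sigma(\Omega)}\le C_n .
\end{equation}
This class allows jumps across Lipschitz interfaces. All pairings are bilinear, and $\|\cdot\|_2$ is the norm of $L^2(\Omega)$. We put $\cY=H^{1/2}(\partial\Omega)$ and measure boundary maps by
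\[
 \|T\|_\Gamma=\sup\bigl\{|\pair{Tf}{f'}|:\ f,f'\in C_c^\infty(\Gamma),\
 \|f\|_{\cY},\|f'\|_{\cY}\le1\bigr\}.
\]
This quantity involves only sources and receivers in $\Gamma$. It is controlled by the usual $H^{-1/2}\to H^{1/2}$ norm.

\begin{assumption}[The droplets and the resonance]\label{ass:micro}
The droplets are $D_j=z_j+aB$, $j=1,\ldots,M$, where $B$ is a fixed bounded Lipschitz domain containing the origin. They have mass density $r_0$ and bulk modulus $k_1a^2$. Let $N_B$ be the operator on $L^2(B)$ with kernel $\Phi_0(\xi,\xi')=(4\pi|\xi-\xi'|)^{-1}$. We fix an eigenvalue $\lambda_*>0$ of $N_B$ whose spectral projection $\Pi_*$ satisfies $b_*:=\|\Pi_*\one\|_{L^2(B)}^2>0$. For a fixed $k_0>0$ we put $\omega_0^2=k_0/(r_0\lambda_*)$.
\end{assumption}

\begin{assumption}[The distribution of the centers]\label{ass:iid}
The function $\rho\in C^1(\overline\Omega)$ is a known, strictly positive probability density. The centers $z_1,\ldots,z_M$ are independent. Their common law $\rho_M\dd x$ is $\rho\dd x$ conditioned on $\dist(x,\partial\Omega)>M^{-1/2}$.
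\end{assumption}

No separation between the centers is imposed. With $D=\bigcup_jD_j$ and $\theta=\omega^2r_0/k_1$, the acoustic field solves
\begin{equation}\label{eq:exact}
 \bigl[-\Delta-\omega^2n^2(1-\one_D)-\theta a^{-2}\one_D\bigr]u=0\quad\text{in }\Omega,
 \qquad \partial_\nu u=f\quad\text{on }\partial\Omega .
\end{equation}
We write $\Lambda f=u|_{\partial\Omega}$. This is the equation of \cite{GS,AS}.

\subsection{The near-resonant frequency and the linearized map}

For a large parameter $P$, set $\kappa=P+\ii$ and impose
\begin{equation}\label{eq:tuning}
 \theta^{-1}=\lambda_*(1+\chi),\qquad \chi=\frac{b_*aM}{\lambda_*\kappa^2}.
\end{equation}
This can be realized in either of two ways. One may use the real frequency $\omega^2=\omega_0^2/(1+\operatorname{Re}\chi)$ and the slightly lossy modulus $k_1=k_0(1+\chi)/(1+\operatorname{Re}\chi)$. One may also keep $k_1=k_0$ and use the slightly complex frequency $\omega^2=\omega_0^2/(1+\chi)$. We work in the regime
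\begin{equation}\label{eq:regime}
 P\ge P_0,\qquad P^{12}\varepsilon\le1,\qquad\text{where }\varepsilon=M^{-1/4}+aM .
\end{equation}
In particular $\omega$ is close to $\omega_0$. If $M=\lfloor a^{-\beta}\rfloor$ with $0<\beta<1$, then $\varepsilon$ is comparable to a positive power of $a$.

It is convenient to use the known reference operator $L_P$ and the unknown potential $b$ given by
\[
 L_P=-\Delta+1-\kappa^2\rho,\qquad b=1+\omega^2n^2 .
\]
Let $v^f$ solve $L_Pv^f=0$ with $\partial_\nu v^f=f$, and let $\Lref f=v^f|_{\partial\Omega}$.

\begin{theorem}\label{thm:linear}
Suppose that Assumptions~\ref{ass:micro} and \ref{ass:iid} and the tuning \eqref{eq:tuning} hold. There are constants $P_0,C$ such that, in the regime \eqref{eq:regime}, there is an event $\cE$ with $\PP(\cE)\ge1-CM^{-1/2}$ and the following property. On $\cE$, the problem \eqref{eq:exact} is uniquely solvable for every $n^2$ with $\|n^2\|_\infty\le C_n$, and for all $f,f'\in\cY$,
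\begin{equation}\label{eq:linear}
 \Bigl|\pair{(\Lambda-\Lref)f}{f'}-\int_\Omega b\,v^fv^{f'}\dd x\Bigr|
 \le\frac CP\|v^f\|_2\|v^{f'}\|_2+CP^7\varepsilon\|f\|_{\cY}\|f'\|_{\cY}.
\end{equation}
\end{theorem}

The nonlinear remainder is measured by the interior size of the reference solutions. It is therefore not amplified when oscillating data are inserted. For a constant density and $\Gamma=\partial\Omega$, this gives at once a linear formula for the Fourier transform of $n^2$ on a band of radius proportional to $P$; see Corollary~\ref{cor:band}.

\subsection{Reconstruction from a boundary patch}

We call a probability density $\rho\in C^\infty(\overline\Omega)$ \emph{adapted to $\Gamma$} if there is $\rho_*>0$ such that
\begin{enumerate}
\item[(i)] $\rho>\rho_*$ in $\Omega$, $\rho=\rho_*$ on $\partial\Omega\setminus\Gamma$, and $\nabla\rho\ne0$ on $\overline\Omega$;
\item[(ii)] on $\overline\Omega$, the metric $g=\rho\dd x^2$ has negative sectional curvature and the Hessian $\nabla_g^2\rho$ is positive definite.
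\end{enumerate}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\Omega$ and $\Gamma$ there is a density adapted to $\Gamma$. Fix such a density, and suppose that Assumptions~\ref{ass:micro} and \ref{ass:iid} and the tuning \eqref{eq:tuning} hold. There are $\vartheta,P_0,C>0$ and linear operators $\cQ_P$, $P\ge P_0$, from bounded bilinear forms on $C_c^\infty(\Gamma)$ to $L^2(\Omega)$, with the following property. Assume \eqref{eq:regime}. On the event $\cE$ of Theorem~\ref{thm:linear}, for every $n^2$ satisfying \eqref{eq:class} and every measured map with
\begin{equation}\label{eq:noise}
 \|\Lmeas-\Lambda\|_\Gamma\le\delta,\qquad P^5\delta\le1,
\end{equation}
the function $n^2_{\rec}=\omega^{-2}\bigl(\cQ_P(\Lmeas-\Lref)-1\bigr)$ satisfies
\begin{equation}\label{eq:main}
 \|n^2_{\rec}-n^2\|_{L^2(\Omega)}\le CP^{-\vartheta}.
\end{equation}
On each compact set $O\subset\Omega$, the $L^2(O)$ error is at most $C_OP^{-\sigma^2/(3+3\sigma)}$. The operator $\cQ_P$ depends only on $\Omega,\Gamma,\rho,\sigma$ and $P$.
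\end{theorem}

Throughout the paper, constants may depend on $\Omega,\Gamma,\rho,B,\lambda_*,k_0,r_0,\sigma$ and $C_n$. They do not depend on $a,M,P,\delta$, on the coefficient, or on the realization. We increase $P_0$ whenever this is needed.

\begin{corollary}\label{cor:holder}
In the setting of Theorem~\ref{thm:main}, any two coefficients satisfying \eqref{eq:class}, with boundary maps $\Lambda_1,\Lambda_2$, obey on $\cE$
\begin{equation}\label{eq:stability}
 \|n_1^2-n_2^2\|_{L^2(\Omega)}\le C\bigl(P^5\|\Lambda_1-\Lambda_2\|_\Gamma+P^{-\vartheta}\bigr).
\end{equation}
If $\delta$ and $\varepsilon$ are small and $P=\min\{\delta^{-1/5},\varepsilon^{-1/12}\}$, then, with probability at least $1-CM^{-1/2}$,
\begin{equation}\label{eq:holder}
 \|n^2_{\rec}-n^2\|_{L^2(\Omega)}\le C\bigl(\delta^{\vartheta/5}+\varepsilon^{\vartheta/12}\bigr).
\end{equation}
\end{corollary}
\begin{proof}
If $P^5\|\Lambda_1-\Lambda_2\|_\Gamma\le1$, then $\Lambda_1$ is an admissible measurement for both coefficients, and \eqref{eq:stability} follows from \eqref{eq:main}. Otherwise it follows from \eqref{eq:class}. The stated choice of $P$ satisfies \eqref{eq:regime} and \eqref{eq:noise}, which gives \eqref{eq:holder}.
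\end{proof}

Let us specify the scope of these results. The H\"older rate \eqref{eq:holder} is obtained by choosing the detuning according to the noise level. For one fixed experiment the statement is \eqref{eq:stability}. Some term polynomial in $a$ is unavoidable, since \eqref{eq:exact} does not contain the values of $n^2$ in $D$. We have not optimized the exponents, and $\vartheta$ is not explicit. The density must be known, and its contrast $\max\rho/\min\rho$, which depends only on $\Omega$ and $\Gamma$, may be large. Lossless droplets at a real frequency are not covered.

Theorem~\ref{thm:linear} is proved in Sections~\ref{sec:local}--\ref{sec:linear}. We construct the density in Section~\ref{sec:density} and extract a ray transform from the data in Section~\ref{sec:beams}. Section~\ref{sec:ray} contains the estimate for this transform, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

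\section{The scattering coefficient and the reference resolvent}\label{sec:local}

We assume \eqref{eq:regime} from now on. In particular $aM\le P^{-12}$ and $M\ge P^{48}$. The first lemma is the spectral computation of \cite{GS,AS} with a complex detuning.

\begin{lemma}\label{lem:local}
Put $W=(\theta^{-1}-N_B)^{-1}\one$ and $\alpha=a\int_BW$. Then
\[
 |M\alpha-\kappa^2|\le CaM,\qquad a\|W\|_{L^2(B)}\le\frac{CP^2}M,\qquad
 |\operatorname{Im}\theta^{-1}|\ge\frac{c\,aM}{P^3}.
\]
\end{lemma}
\begin{proof}
The operator $N_B$ is compact and self-adjoint, and $\theta^{-1}-\lambda_*=b_*aM\kappa^{-2}$ is small. Hence $\theta^{-1}$ stays away from the rest of the spectrum, and
\[
 W=\frac{\kappa^2}{b_*aM}\,\Pi_*\one+W^\perp,\qquad \|W^\perp\|_{L^2(B)}\le C .
\]
Since $\int_B\Pi_*\one=b_*$, the first two bounds follow. The third follows from $\operatorname{Im}\kappa^{-2}=-2P|\kappa|^{-4}$.
\end{proof}

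We treat volume and boundary sources together. For $F=(F_0,f)$ in the Hilbert space $\cZ=L^2(\Omega)\oplus\cY$, write
\[
 [u,F]=\int_\Omega uF_0\dd x+\int_{\partial\Omega}uf\dd S .
\]
Let $v^F$ solve $L_Pv^F=F_0$ with $\partial_\nu v^F=f$, and put $R_PF_0=v^{(F_0,0)}$.

\begin{lemma}\label{lem:reference}
The reference problem is uniquely solvable, and
\[
 \|R_P\|_{L^2\to L^2}\le CP^{-1},\qquad \|v^F\|_2\le C\|F\|_{\cZ},\qquad
 \|v^F\|_{H^2(\Omega)}\le CP^2\|F\|_{\cZ}.
\]
\end{lemma}
\begin{proof}
A solution $v$ satisfies $\|v\|_{H^1}^2-\kappa^2\int\rho|v|^2=[\overline v,F]$. Taking first the imaginary part and then the real part, we obtain
\[
 2P\int_\Omega\rho|v|^2\le|[\overline v,F]|,\qquad \|v\|_{H^1}^2\le CP\,|[\overline v,F]| .
\]
This gives uniqueness, and hence existence by the Fredholm alternative. When $f=0$, the first inequality is the bound for $R_P$. In general $|[\overline v,F]|\le C\|v\|_{H^1}\|F\|_{\cZ}$. The second inequality then gives $\|v\|_{H^1}\le CP\|F\|_{\cZ}$, and the first gives $\|v\|_2\le C\|F\|_{\cZ}$. The last bound is Neumann regularity for $(-\Delta+1)v=F_0+\kappa^2\rho v$.
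\end{proof}

\section{The point-interaction approximation for independent centers}\label{sec:random}

Let $G(x,y)$ be the Neumann Green kernel of $-\Delta+1$. We also write $GF$ for the solution of $(-\Delta+1)u=F_0$, $\partial_\nu u=f$. Neumann regularity and the embedding $H^2(\Omega)\subset C^{1/2}(\overline\Omega)$ give
\begin{equation}\label{eq:G}
 \|GF\|_\infty\le C\|F\|_{\cZ},\qquad \sup_{x\in\overline\Omega}\|G(x,\cdot)\|_2\le C,\qquad
 |(G-\Phi_0)(x,y)|\le C\dist(y,\partial\Omega)^{-3/2}.
\end{equation}
For the last bound, compare $G(\cdot,y)$ with $\Phi_1=e^{-|\cdot-y|}\Phi_0(\cdot,y)$. The difference solves the homogeneous equation. The $\cY$ norm of its flux is at most $C\|\Phi_1\|_{H^2(\R^3\setminus\overline\Omega)}\le C\dist(y,\partial\Omega)^{-3/2}$, and $\Phi_1-\Phi_0$ is bounded.

We first study a problem which does not involve $n^2$, namely
\begin{equation}\label{eq:aux}
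 (-\Delta+1-\theta a^{-2}\one_D)u^F=F_0,\qquad \partial_\nu u^F=f .
\end{equation}

\begin{proposition}\label{prop:homog}
There is an event $\cE$ with $\PP(\cE)\ge1-CM^{-1/2}$ on which the droplets are disjoint, \eqref{eq:aux} is uniquely solvable, and
\[
 |[u^F-v^F,F']|\le CP^7\varepsilon\|F\|_{\cZ}\|F'\|_{\cZ},\qquad F,F'\in\cZ .
\]
\end{proposition}

\subsection{The common event}

Let $\be(x)\in\cZ^*$ be the functional $F\mapsto v^F(x)$. By Lemma~\ref{lem:reference},
\begin{equation}\label{eq:e}
 \|\be(x)\|\le CP^2,\qquad \|\be(x)-\be(y)\|\le CP^2|x-y|^{1/2}.
\end{equation}
Put $\Psi(x,z)=a\int_BG(x,z+a\xi)W(\xi)\dd\xi$. For $J\subset\{1,\ldots,M\}$ with $|J|\ge M-1$ and $x\in\overline\Omega$, define the $\cZ^*$-valued random variable
\[
 X_J(x)=\sum_{j\in J}\Psi(x,z_j)\be(z_j)-\kappa^2\int_\Omega G(x,y)\rho(y)\be(y)\dd y .
\]
We write $X$ when $J$ contains all indices, and $X_i$ when only $i$ is omitted.

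By Minkowski's inequality, \eqref{eq:G} and Lemma~\ref{lem:local}, we have $\EE|\Psi(x,z_j)|^2\le CP^4M^{-2}$. Variances of independent vectors in a Hilbert space add. Therefore
\begin{equation}\label{eq:variance}
 \EE\|X_J(x)-\EE X_J(x)\|^2\le CP^8M^{-1}.
\end{equation}
Extending $\rho_M\be$ by zero, we can write the mean as
\begin{align*}
 \EE X_J(x)={}&|J|\,a\int_BW(\xi)\int_\Omega G(x,y)\bigl\{(\rho_M\be)(y-a\xi)-(\rho\be)(y)\bigr\}\dd y\dd\xi\\
 &+(|J|\alpha-\kappa^2)\int_\Omega G(x,y)\rho(y)\be(y)\dd y .
\end{align*}
At distance more than $2M^{-1/2}$ from $\partial\Omega$, the expression in braces is $O(P^2M^{-1/2})$, by \eqref{eq:e} and $a\le M^{-1}$. It is $O(P^2)$ on the remaining layer, whose volume is $O(M^{-1/2})$. Its $L^2$ norm is thus $O(P^2M^{-1/4})$. Lemma~\ref{lem:local} and \eqref{eq:G} now give
\begin{equation}\label{eq:bias}
 \sup_{x\in\overline\Omega}\|\EE X_J(x)\|\le CP^4\varepsilon .
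\end{equation}

The function $X_i$ is independent of $z_i$. After conditioning on $z_i$, we may use \eqref{eq:variance} at $x=z_i+a\xi$. Apply Markov's inequality to the centered variables at the level $P^8M^{-1/2}$, and then add \eqref{eq:bias}. With probability at least $1-CM^{-1/2}$, we obtain
\begin{equation}\label{eq:event}
 \int_\Omega\|X\|^2\dd x+\int_{\partial\Omega}\|X\|^2\dd S
 +\frac1M\sum_{i=1}^M\int_B\|X_i(z_i+a\xi)\|^2\dd\xi\le C(P^4\varepsilon)^2 .
\end{equation}
The probability that two droplets meet is at most $CM^2a^3\le CM^{-1}$. We let $\cE$ be the event on which \eqref{eq:event} holds and the droplets are disjoint.

\subsection{Proof of Proposition~\ref{prop:homog}}

Let $G_D$ be the self-adjoint operator on $L^2(D)$ with kernel $G$. With $Y=\theta a^{-2}u^F|_D$, the problem \eqref{eq:aux} is equivalent to
\[
 u^F=GF+G(\one_DY),\qquad (a^2\theta^{-1}-G_D)Y=(GF)|_D .
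\]
The damping makes the last equation solvable for every configuration. Indeed, by self-adjointness and Lemma~\ref{lem:local},
\begin{equation}\label{eq:inverse}
 \|(a^2\theta^{-1}-G_D)^{-1}\|\le\frac1{a^2|\operatorname{Im}\theta^{-1}|}\le\frac{CP^3}{Ma^3}.
\end{equation}
Consider the approximation $\widetilde Y(z_j+a\xi)=a^{-2}W(\xi)v^F(z_j)$ and its residual
\[
 r=(GF)|_D-(a^2\theta^{-1}-G_D)\widetilde Y=(a^2\theta^{-1}-G_D)(Y-\widetilde Y).
\]
Use the definition of $W$ on the droplet $D_i$ and the identity $v^F=GF+\kappa^2G(\rho v^F)$. For $x\in D_i$ this gives
\[
 r(x)=v^F(x)-v^F(z_i)+a\,v^F(z_i)\int_B(G-\Phi_0)(x,z_i+a\xi)W(\xi)\dd\xi+X_i(x)F .
\]
The first difference is at most $CP^2a^{1/2}\|F\|_{\cZ}$. By \eqref{eq:G} and the boundary clearance, the integral term is at most $CP^4M^{-1}M^{3/4}\|F\|_{\cZ}$. The last term is controlled by \eqref{eq:event}. Hence
\begin{equation}\label{eq:residual}
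 \|r\|_{L^2(D)}\le C(Ma^3)^{1/2}P^4\varepsilon\|F\|_{\cZ}.
\end{equation}
Finally, $u^F-v^F=G(\one_D(Y-\widetilde Y))+X(\cdot)F$ on $\overline\Omega$. The symmetry of $G$ gives
\[
 [u^F-v^F,F']=\int_D(Y-\widetilde Y)\,GF'\dd x+[X(\cdot)F,F'].
\]
Since $\|GF'\|_{L^2(D)}\le C(Ma^3)^{1/2}\|F'\|_{\cZ}$, the first term has the required bound by \eqref{eq:inverse} and \eqref{eq:residual}. The second has it by \eqref{eq:event}.\qed

\section{Proof of Theorem~\ref{thm:linear}: Linearization of the N-D map}\label{sec:linear}

Fix a realization in $\cE$. Write $R_DF_0=u^{(F_0,0)}$ and $u^f=u^{(0,f)}$ for the solutions of \eqref{eq:aux}. Proposition~\ref{prop:homog}, Lemma~\ref{lem:reference} and \eqref{eq:regime} give
\begin{gather*}
 \|R_D\|_{L^2\to L^2}\le CP^{-1},\qquad \|u^f-v^f\|_2\le CP^7\varepsilon\|f\|_{\cY},\\
 |\pair{u^f-v^f}{f'}|\le CP^7\varepsilon\|f\|_{\cY}\|f'\|_{\cY}.
\end{gather*}
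Put $b_D=1+\omega^2n^2(1-\one_D)$. The problem \eqref{eq:exact} is equivalent to $u=u^f+R_D(b_Du)$. For large $P$ a Neumann series gives a unique solution, with
\[
 \|u-v^f\|_2\le CP^{-1}\|v^f\|_2+CP^7\varepsilon\|f\|_{\cY}.
\]
The bilinear form of \eqref{eq:aux} is symmetric. Consequently
\[
 \pair{\Lambda f}{f'}=\pair{u^f}{f'}+\int_\Omega b_D\,u\,u^{f'}\dd x .
\]
In this identity we replace $u^f$ and $u$ by $v^f$, and $u^{f'}$ by $v^{f'}$. By the preceding bounds and $\|v^f\|_2\le C\|f\|_{\cY}$, the error is controlled by the right-hand side of \eqref{eq:linear}. Replacing $b_D$ by $b$ costs at most
\[
 C|D|\,\|v^f\|_\infty\|v^{f'}\|_\infty\le CMa^3P^4\|f\|_{\cY}\|f'\|_{\cY},
\]
and $Ma^3\le\varepsilon$. This proves the theorem.\qed

\medskip
We record the consequence for full data, which is the situation considered in \cite{AS}. The choice of solutions is that of \cite{Isozaki}.

\begin{corollary}\label{cor:band}
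Let $\rho=|\Omega|^{-1}$ and $\Gamma=\partial\Omega$, and assume \eqref{eq:regime} and \eqref{eq:noise}. For $|\xi|\le P\sqrt\rho$, choose a unit vector $e\perp\xi$ and put
\[
 k_\xi=\bigl(\kappa^2\rho-1-|\xi|^2/4\bigr)^{1/2},\qquad
 f_\pm=\partial_\nu e^{\ii(\xi/2\pm k_\xi e)\cdot x}.
\]
On $\cE$, for every $n^2$ with $\|n^2\|_\infty\le C_n$,
\[
 \Bigl|\pair{(\Lmeas-\Lref)f_+}{f_-}-\int_\Omega(1+\omega^2n^2)e^{\ii\xi\cdot x}\dd x\Bigr|\le\frac CP .
\]
\end{corollary}
\begin{proof}
Both exponentials solve $L_Pv=0$, and their product is $e^{\ii\xi\cdot x}$. We have $\operatorname{Re}k_\xi^2\ge cP^2$ and $\operatorname{Im}k_\xi^2=2P\rho$, so that $|\operatorname{Im}k_\xi|\le C$. Hence $\|v^{f_\pm}\|_2\le C$ and $\|f_\pm\|_{\cY}\le CP^2$. By \eqref{eq:linear}, the error is at most $C(P^{-1}+P^{11}\varepsilon+P^4\delta)\le C/P$.
\end{proof}

\section{A class of adapted densities}\label{sec:density}

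\subsection{Construction of the density}

\begin{lemma}\label{lem:density}
For every $\Omega$ and $\Gamma$ there is a density adapted to $\Gamma$.
\end{lemma}
\begin{proof}
We start with the construction of \cite{FI}. Push a small piece of $\Gamma$ outward. This gives a smooth connected domain $\Omega'\supset\Omega$ such that $\partial\Omega\setminus\Gamma\subset\partial\Omega'$ and $\Omega'\setminus\overline\Omega\ne\emptyset$. Take a smooth function which is positive in $\Omega'$ and vanishes on $\partial\Omega'$, with nonzero gradient there. After a small compactly supported perturbation it is a Morse function. Since $\Omega'$ is connected, a compactly supported diffeomorphism of $\Omega'$ moves the finitely many critical points into $\Omega'\setminus\overline\Omega$. The resulting function $\psi$ is positive in $\Omega$, vanishes on $\partial\Omega\setminus\Gamma$, and has no critical point in $\overline\Omega$.

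Put $u=e^{L\psi}\ge1$ and $\rho=c\,e^{2u}$, where $c$ normalizes the integral. Condition (i) holds for every $L>0$. Let $e_1,e_2,e_3$ be any Euclidean orthonormal basis, and denote Euclidean derivatives in this basis by subscripts. The formulas for a conformal change of metric read
\[
 -\rho\,\mathrm{Sec}_g(e_1,e_2)=u_{11}+u_{22}+u_3^2,\qquad
 \nabla_g^2\rho=2\rho\bigl(\nabla^2u+|\nabla u|^2\,\mathrm{Id}\bigr).
\]
Here $u_i=Lu\psi_i$ and $u_{ij}=Lu\psi_{ij}+L^2u\psi_i\psi_j$. Thus both $u_{11}+u_{22}+u_3^2$ and the least eigenvalue of $\nabla^2u+|\nabla u|^2\mathrm{Id}$ are at least $Lu(L|\nabla\psi|^2-C)$. This is positive for large $L$, which proves (ii).
\end{proof}

\subsection{The rays which return to the patch}

Fix an adapted density. Extend it to a positive smooth function on $\R^3$ which is constant outside a ball, and let $\exp$ be the exponential map of $g=\rho\dd x^2$. Choose a bounded open set $U\supset\overline\Omega$ such that (ii) and $\nabla\rho\ne0$ hold on $\overline U$. Let $\varphi$ be a positive multiple of $\rho-\rho_*$ with $\nabla_g^2\varphi\ge2g$ on $\overline U$. Then $\varphi>0$ in $\Omega$, and $\partial\Omega\cap\{\varphi>0\}\subset\Gamma$. If the segment $\exp_x(sV)$, $0\le s\le1$, lies in $U$, then
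\begin{equation}\label{eq:convex}
 \varphi(\exp_xV)\ge\varphi(x)+\mathrm d\varphi(V)+|V|_g^2 .
\end{equation}
In particular, geodesic segments in $U$ have bounded length.

A geodesic may leave $\Omega$ and enter it again. We therefore cut the geodesics off outside $\overline\Omega$. Choose open sets $\overline\Omega\subset U_0\Subset U_1\Subset U$. Let $\eta\ge0$ be smooth, zero on $U_0$, and equal outside $U_1$ to a constant larger than $1/\dist_g(U_1,\partial U)$. Fix an even $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac12,\frac12]$. For $x\in\overline{U_0}$ and $V\in T_x\R^3$, put
\[
 \mathfrak l(x,V)=|V|_g\int_0^1\eta(\exp_x(sV))\dd s,\qquad w=\zeta(\mathfrak l),\qquad
 \cK=\{(x,V):\mathfrak l(x,V)\le1\}.
\]
The segments corresponding to $\cK$ lie in a compact subset of $U$. Hence $\cK$ is compact and \eqref{eq:convex} holds on $\cK$. The function $w$ is smooth and supported in $\cK$, and $\partial_tw(x,tv)=0$ whenever $\exp_x(tv)\in U_0$. Since the curvature is negative, $\mathrm d_V\exp_x$ is invertible on $\cK$. By compactness, the maps $V\mapsto\exp_xV$ on $\cK$ have uniformly bounded multiplicity and Jacobians bounded below.

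We use the set of rays
\[
 \cS=\{(x,v):\ x\in U_0,\ |v|_g=1,\ \mathrm d\varphi(v)^2<c_0\varphi(x)\},
\]
equipped with the Liouville measure. The constant $0<c_0\le1$ is so small that $|\mathrm d\varphi(v)|\le\frac12|\mathrm d\varphi|_g$ on $\cS$. By \eqref{eq:convex},
\begin{equation}\label{eq:return}
 \varphi(\exp_x(tv))\ge\tfrac34\varphi(x)>0\qquad\text{if }(x,v)\in\cS,\ (x,tv)\in\cK .
\end{equation}
Thus these rays meet $\partial\Omega$ only in $\Gamma$. The corresponding ray transform is
\[
 If(x,v)=\int_\R w(x,tv)^2f(\exp_x(tv))\dd t,\qquad (x,v)\in\cS .
\]
It is bounded from $L^2(\R^3)$ to $L^2(\cS)$, because the geodesic flow preserves the Liouville measure.

\section{From the boundary map to the ray transform}\label{sec:beams}

\subsection{Beams with flux in the patch}

Put $h=P^{-1/3}$. For $(x,v)\in\overline{\cS}$, let $\gamma(t)=\exp_x(tv)$ on the compact interval where $(x,tv)\in\cK$. Let $e_1,e_2$ be the oriented $g$-orthonormal basis of $v^\perp$ with $e_1$ along the projection of $\nabla_g\varphi$. It depends smoothly on $(x,v)$ near $\overline{\cS}$. For small $z\in\R^2$, put $x_z=\exp_x(z_1e_1+z_2e_2)$. Let $v_z$ be the unit normal of this surface with $v_0=v$, and define
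\[
 \Theta(z,t)=\exp_{x_z}(tv_z).
\]
The fields $\partial_z\Theta(0,t)$ are normal Jacobi fields whose covariant derivative vanishes at $t=0$. In negative curvature their squared length is convex, so their length is at least its initial value. Hence $\Theta$ is a local diffeomorphism for small $z$, uniformly in $(x,v)$. In particular there is $t_0>0$ such that, for small $h$,
\begin{equation}\label{eq:sheets}
 \Theta(z,t)=\Theta(z',t'),\quad |z|,|z'|\le h,\quad (z,t)\ne(z',t')\quad\Longrightarrow\quad|t-t'|\ge t_0 .
\end{equation}
Each point therefore has a bounded number of preimages.

Let $j=|\det D\Theta|$ be the Euclidean Jacobian. Take a real $\beta\in C_c^\infty(\{|z|<1\})$ with $\int\beta^2=1$, and put $\beta_h(z)=h^{-1}\beta(z/h)$. We define the smooth functions
\[
 u_\pm(y)=\sum_{\Theta(z,t)=y}e^{\pm\ii\kappa t}\mathsf A(z,t),\qquad
 \mathsf A=w(x,tv)\,\beta_h(z)\,(\rho j)^{-1/2},\qquad f_\pm=\partial_\nu u_\pm|_{\partial\Omega}.
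\]

\begin{lemma}\label{lem:beams}
Uniformly in $(x,v)\in\cS$,
\[
 \|u_\pm\|_2\le C,\qquad \|f_\pm\|_{\cY}\le CP^2,\qquad \|v^{f_\pm}-u_\pm\|_2\le Ch .
\]
There is $C_0$ such that $f_\pm\in C_c^\infty(\Gamma)$ whenever $\varphi(x)\ge C_0h$.
\end{lemma}
\begin{proof}
On each sheet of $\Theta$, the Gauss lemma gives $|\nabla t|^2=\rho$ and $\nabla t=\rho\,\partial_t$, with the Euclidean gradient. Hence
\[
 \operatorname{div}\bigl((\rho j)^{-1}\nabla t\bigr)=j^{-1}\partial_t1=0 .
\]
This is the transport equation $2\nabla t\cdot\nabla\mathsf A_0+\mathsf A_0\Delta t=0$ for $\mathsf A_0=(\rho j)^{-1/2}$. If $\Theta(z,t)\in\overline\Omega$ and $|z|\le h$, then $\gamma(t)\in U_0$, so that $\partial_tw=0$. Thus $\mathsf A$ solves the same equation in $\Omega$, and
\[
 L_P(e^{\pm\ii\kappa t}\mathsf A)=e^{\pm\ii\kappa t}(-\Delta+1)\mathsf A\quad\text{in }\Omega .
\]
The factors $|e^{\pm\ii\kappa t}|=e^{\mp t}$ are bounded. It follows that $\|u_\pm\|_2\le C$, $\|u_\pm\|_{H^2(\Omega)}\le CP^2$ and $\|L_Pu_\pm\|_2\le Ch^{-2}$. The bound for $f_\pm$ is the trace theorem. Moreover $u_\pm-v^{f_\pm}=R_PL_Pu_\pm$, whose norm is at most $CP^{-1}h^{-2}=Ch$. Finally, $u_\pm$ is supported within distance $Ch$ of $\gamma$. By \eqref{eq:return}, this support lies in $\{\varphi>0\}$ if $\varphi(x)\ge C_0h$.
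\end{proof}

\subsection{The ray data}

For $(x,v)\in\cS$, define
\begin{equation}\label{eq:data}
 \cD(x,v)=\begin{cases}\pair{(\Lmeas-\Lref)f_+}{f_-},&\varphi(x)\ge C_0h,\\ 0,&\varphi(x)<C_0h.\end{cases}
\end{equation}
This uses only measurements on $\Gamma$. Put $p=\one_\Omega b/\rho$. Since $\sigma<1/2$, extension by zero is bounded on $H^\sigma$, and \eqref{eq:class} gives $\|p\|_\infty+\|p\|_{H^\sigma(\R^3)}\le C$.

\begin{proposition}\label{prop:data}
Under the hypotheses of Theorem~\ref{thm:main}, $\|\cD-Ip\|_{L^2(\cS)}\le Ch^\sigma$.
\end{proposition}
\begin{proof}
The part of $\cS$ where $\varphi(x)<C_0h$ has measure $O(h)$, and $Ip$ is bounded. This part contributes $O(h^{1/2})$. On the rest of $\cS$, Theorem~\ref{thm:linear} and Lemma~\ref{lem:beams} give
\[
 \cD(x,v)=\int_\Omega b\,u_+u_-\dd y+O\bigl(h+P^{-1}+P^{11}\varepsilon+P^4\delta\bigr),
\]
and the error is $O(h)$. In the product $u_+u_-$, the exponentials cancel in the terms coming from the same preimage. These terms contribute exactly
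\[
 I_hp(x,v)=\iint w(x,tv)^2\beta_h(z)^2\,p(\Theta(z,t))\dd z\dd t .
\]

The remaining terms come from near self-intersections of $\gamma$, which we treat as in \cite{DKLS}. A geodesic segment in $U$ cannot pass twice through a point with $\dot\gamma(t')=\pm\dot\gamma(t)$. The plus sign contradicts the strict monotonicity of $(\varphi\circ\gamma)'$. The minus sign gives $\gamma(t+s)=\gamma(t'-s)$, so that the velocity vanishes at the midpoint. By compactness, $\dot\gamma(t)$ and $\dot\gamma(t')$ are uniformly linearly independent when $|t-t'|\ge t_0$ and $|\gamma(t)-\gamma(t')|$ is small. Near such pairs, the map $(t,t')\mapsto\gamma(t)-\gamma(t')$ is uniformly bi-Lipschitz on squares of a fixed size. Hence the pairs with $|t-t'|\ge t_0$ and $|\gamma(t)-\gamma(t')|\le Ch$ lie in a bounded number of sets of diameter $O(h)$. By \eqref{eq:sheets}, the cross terms are supported in a set of volume $O(h^3)$. They are pointwise $O(h^{-2})$, and so they contribute $O(h)$.

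It remains to compare $I_hp$ with $Ip$. For fixed small $z$ and bounded $t$, let $T_{z,t}p$ be the function $(x,v)\mapsto p(\Theta(z,t))$. The map $(x,v)\mapsto(x_z,v_z)$ is $C^1$-close to the identity near $\overline{\cS}$, and the geodesic flow preserves the measure. Thus $T_{z,t}:L^2(\R^3)\to L^2(\cS)$ is uniformly bounded. Differentiation in $z$ then shows that $T_{z,t}-T_{0,t}$ has norm $O(|z|)$ from $H^1(\R^3)$ to $L^2(\cS)$. By interpolation, its norm on $H^\sigma(\R^3)$ is $O(|z|^\sigma)$. Minkowski's inequality gives $\|I_hp-Ip\|_{L^2(\cS)}\le Ch^\sigma$.
\end{proof}

\section{Stability of the ray transform up to the inaccessible boundary}\label{sec:ray}

Let $\cH$ be the space of functions in $H^\sigma(\R^3)$ supported in $\overline\Omega$, and put $\mu=\sigma/(1+\sigma)$.

\begin{proposition}\label{prop:ray}
There are an integer $N$ and a constant $C$ such that
\begin{equation}\label{eq:ray}
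 \|\varphi^Nf\|_{L^2(\Omega)}\le C\|If\|_{L^2(\cS)}^{\mu}\|f\|_{H^\sigma}^{1-\mu},\qquad f\in\cH .
\end{equation}
\end{proposition}

We argue by contradiction and rescaling, in the manner of \cite{Simon}. The weight $\varphi^N$ changes by a bounded factor over the height $\varphi/N$. At this scale the rays become parabolas and the weight becomes an exponential, and the limiting problem is solved by the Fourier transform. The averaging over nearly tangent rays and the parabolic scaling come from \cite{UV,Vasy}.

\subsection{Parabolic boxes}

For $x\in U_0$ and $\tau>0$, put
\[
 Q(x,\tau)=\{y\in U_0:\ |y-x|<\tau,\ |\varphi(y)-\varphi(x)|<\tau^2\}.
\]
Since $\mathrm d\varphi\ne0$, we have $|Q(x,\tau)|\le C\tau^4$. The reverse inequality holds for $x\in\overline\Omega$ and small $\tau$. For a large integer $N$, set $\ell(x)=\varphi(x)/N$ and
\[
 S_N(f)=\sup_{x\in U_0,\ \varphi(x)>0}\ \frac{\varphi(x)^N}{\ell(x)}\,\|f\|_{L^2(Q(x,\sqrt{\ell(x)}))}<\infty .
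\]

\begin{lemma}\label{lem:boxes}
Let $N$ be large, $x\in U_0$, $\varphi(x)>0$ and $\tau\ge\sqrt{\ell(x)}$. With $C$ independent of $N$,
\[
 \|\varphi^Nf\|_{L^2(Q(x,\tau))}\le C\tau^2S_N(f),\qquad f\in\cH .
\]
In particular $\|\varphi^Nf\|_{L^2(\Omega)}\le CS_N(f)$.
\end{lemma}
\begin{proof}
Let $y\in\Omega\cap Q(x,\tau)$ and $Q_y=Q(y,\frac12\sqrt{\ell(y)})$. Since $\ell(y)\le2\tau^2$, we have $Q_y\subset Q(x,2\tau)$. If $\tilde x\in Q_y$, then $|\varphi(\tilde x)/\varphi(y)-1|<1/(4N)$. Hence $y\in Q(\tilde x,\sqrt{\ell(\tilde x)})$, and $\varphi(\tilde x)^N$ is comparable to $\varphi(y)^N$. As $|Q_y|\ge c\,\ell(y)^2$, we obtain
\[
 \varphi(y)^{2N}\le C\int_{Q_y}\varphi(\tilde x)^{2N}\ell(\tilde x)^{-2}\dd\tilde x .
\]
Multiply by $|f(y)|^2$, integrate in $y$, and exchange the integrals. The result is at most $CS_N(f)^2|Q(x,2\tau)|$.
\end{proof}

\subsection{The rescaled sequence}

Suppose that \eqref{eq:ray} fails for every $N$. By Lemma~\ref{lem:boxes}, for each large $N$ there is $f=f_N\in\cH$ with
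\[
 \|If\|_{L^2(\cS)}^\mu\|f\|_{H^\sigma}^{1-\mu}<N^{-N}S_N(f).
\]
Choose $x_N$ at which the supremum defining $S_N(f)$ is attained up to a factor $2$. Write $\varphi_N=\varphi(x_N)$ and $\ell=\varphi_N/N$, so that $\ell\to0$. Multiply $f$ by a constant so that $S_N(f)=\varphi_N^N$. Then
\begin{equation}\label{eq:normalized}
 \|f\|_{L^2(Q(x_N,\sqrt\ell))}\ge\frac\ell2,\qquad
 \|(\varphi/\varphi_N)^Nf\|_{L^2(Q(x_N,\tau))}\le C\tau^2\quad\text{for }\tau\ge\sqrt\ell .
\end{equation}
Put $\mathsf d_N=\ell^{-2}\|If\|_{L^2(\cS)}$ and $\mathsf m_N=\ell^{-2}\|f\|_{H^\sigma}$. We have $\mathsf m_N\ge1$ for large $N$, and
\begin{equation}\label{eq:small}
 \mathsf d_N\le\mathsf d_N^{\,\mu}\,\mathsf m_N^{1-\mu}\le N^{2-N}\varphi_N^{N-2}\longrightarrow0 .
\end{equation}
The first inequality holds because the second one forces $\mathsf d_N\le1$.

The box $Q(x_N,\sqrt\ell)$ meets $\Omega$. Along a subsequence, $x_N\to x_\infty\in\overline\Omega$. Near $x_\infty$ we use coordinates $y=(y',y_3)$ with $y_3=\varphi$, and we write tangent vectors as $V=(V',V_3)$ in these coordinates. Set
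\[
 y(X)=(x_N'+\sqrt\ell\,X',\ \varphi_N+\ell X_3),\qquad F_N(X)=f(y(X)).
\]
In what follows $X$ ranges over a fixed ball $O$ and $N$ is large. Constants may depend on $O$. The Jacobian of $X\mapsto y(X)$ is comparable to $\ell^2$, and its derivative is bounded. Hence
\begin{equation}\label{eq:FN}
 \|F_N\|_{L^2(O_1)}\ge c,\qquad \|F_N\|_{H^\sigma(O)}\le C\mathsf m_N,
\end{equation}
where $O_1$ is a fixed ball. Moreover $(\varphi/\varphi_N)^N=(1+X_3/N)^N\to e^{X_3}$. By \eqref{eq:normalized}, a subsequence of $F_N$ converges weakly in $L^2_{\mathrm{loc}}(\R^3)$ to a function $F$, and $H=e^{X_3}F$ satisfies
\begin{equation}\label{eq:growth}
 \int_{|X|<R}|H|^2\dd X\le CR^4,\qquad R\ge1,
\end{equation}
with $C$ independent of $R$. We shall prove that $F=0$ and that the convergence is strong. This will contradict \eqref{eq:FN}.

For $|\lambda|\le1$ and $e\in S^1$, put $y=y(X)$, $v=(e,\sqrt\ell\,\lambda)$ and $V=\sqrt\ell\,sv$. Define
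\[
 J_N(X,\lambda,e)=\int_\R w(y,V)^2f(\exp_yV)\dd s=\ell^{-1/2}|v|_g^{-1}\,If(y,v/|v|_g).
\]
Here $(y,v/|v|_g)\in\cS$ for large $N$, because $\mathrm d\varphi(v)^2\le\varphi_N/N$. The Liouville measure is comparable to $\ell^{5/2}\dd X\dd\lambda\dd e$. Therefore
\begin{equation}\label{eq:JN}
 \|J_N\|_{L^2(O\times[-1,1]\times S^1)}\le C\ell^{-7/4}\|If\|_{L^2(\cS)}\le C\mathsf d_N .
\end{equation}
For bounded $s$ we have $w(y,V)=1$ and $\exp_yV=y(\Xi_N)$. Taylor's formula for the geodesics gives, locally in $C^\infty$ with respect to $(X,s,\lambda,e)$,
\begin{equation}\label{eq:parabola}
 \Xi_N\longrightarrow\Xi_\infty=(X'+se,\ X_3+s\lambda+s^2\mathsf a(e)),
\end{equation}
where $\mathsf a(e)=\frac12\nabla_g^2\varphi(x_\infty)\bigl((e,0),(e,0)\bigr)>0$.

The distant parts of the rays are controlled by
\[
 T_{N,R}(X)=\int_{S^1}\int_{-1}^1\int_{|s|\ge R}\one_{\cK}(y,V)\,|f(\exp_yV)|\dd s\dd\lambda\dd e .
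\]

\begin{lemma}\label{lem:tail}
For $X\in O$, large $N$ and all $R\ge1/2$, one has $T_{N,R}(X)\le CR^{-2}$.
\end{lemma}
\begin{proof}
It is enough to prove this bound for the part $R\le|s|<2R$ and to sum over dyadic values. Put $\tau=R\sqrt\ell$. For either sign of $s$,
\begin{equation}\label{eq:polar}
 |V'|=\sqrt\ell\,|s|,\qquad |V_3|\le\sqrt\ell\,|V'|,\qquad
 \dd s\dd\lambda\dd e=\ell^{-1}|V'|^{-2}\dd V .
\end{equation}
Let $\Sigma$ be the set of points $\exp_yV\in\Omega$ which occur in this part. The multiplicity and Jacobian bounds on $\cK$ show that the part is at most $C\ell^{-1}\tau^{-2}\int_\Sigma|f|$.

Taylor's formula gives $\Sigma\subset Q(x_N,C\tau)$. By \eqref{eq:convex}, $\varphi\ge\varphi_N+\ell(cR^2-C)$ on $\Sigma$. Hence, on $\Sigma$,
\[
 (\varphi_N/\varphi)^N\le\Bigl(1+\frac{cR^2-C}N\Bigr)^{-N}\le CR^{-4}.
\]
For large $R$ we used here that $(1+t/N)^N\ge(1+t/2)^2$ when $t\ge0$ and $N\ge2$. Cauchy--Schwarz and \eqref{eq:normalized} give $\int_\Sigma|f|\le CR^{-4}\tau^4$. The part is therefore at most $CR^{-4}\tau^2/\ell=CR^{-2}$.
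\end{proof}

\subsection{The limit vanishes}

Integrate $J_N$ against $\phi(X)\chi_1(\lambda,e)$, where $\phi\in C_c^\infty(\R^3)$ and $\chi_1$ is continuous. By \eqref{eq:JN} and \eqref{eq:small}, the result tends to zero. The part $|s|\ge R$ is $O(R^{-2})$, by Lemma~\ref{lem:tail}. In the part $|s|<R$, we change variables by $X\mapsto\Xi_N$, which converges in $C^1$ to a translation. The weak convergence of $F_N$ then allows us to pass to the limit. Letting $R\to\infty$, we find
\[
 \iint\chi_1(\lambda,e)\Bigl(\int_\R\int_{\R^3}\phi(X)F(\Xi_\infty)\dd X\dd s\Bigr)\dd\lambda\dd e=0 .
\]
By \eqref{eq:growth} and $F=e^{-X_3}H$, the inner integral converges absolutely and is continuous in $(\lambda,e)$. It therefore vanishes for all $(\lambda,e)$. Take $\lambda=0$, fix $e$, and write $\mathsf a=\mathsf a(e)$. In the sense of distributions,
\[
 \int_\R H(X'+se,\ X_3+\mathsf as^2)\,e^{-\mathsf as^2}\dd s=0 .
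\]
The function $H$ is tempered, and the left-hand side is its convolution with a rapidly decreasing measure. Its Fourier transform is the product of $\widehat H$ with
\[
 \int_\R e^{\ii se\cdot\xi'-\mathsf a(1-\ii\xi_3)s^2}\dd s
 =\Bigl(\frac\pi{\mathsf a(1-\ii\xi_3)}\Bigr)^{1/2}\exp\Bigl(-\frac{(e\cdot\xi')^2}{4\mathsf a(1-\ii\xi_3)}\Bigr).
\]
This multiplier is smooth and has no zero on $\R^3$. Thus $H=0$, and $F_N\rightharpoonup0$ in $L^2_{\mathrm{loc}}$.

\subsection{The convergence is strong}

Put $\cA_N(X)=\iint\zeta(\lambda)J_N(X,\lambda,e)\dd\lambda\dd e$. Inserting $\zeta(s)$ and $1-\zeta(s)$ in the integral defining $J_N$, we write
\[
 \cA_N=\mathsf P_NF_N+\cA_N^{\mathrm{far}},\qquad
 \mathsf P_NF_N(X)=\iiint\zeta(\lambda)\zeta(s)F_N(\Xi_N)\dd s\dd\lambda\dd e .
\]
Fix a ball $O_2\Supset O_1$, and then a sufficiently large ball $O_3$.

\begin{lemma}\label{lem:near}
The operators $\mathsf P_N:H^t(O_3)\to H^{t+1}(O_2)$ are uniformly bounded for $t=-1,0,\sigma$, and
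\[
 \|F_N\|_{L^2(O_1)}\le C\|\mathsf P_NF_N\|_{H^1(O_2)}+o(1).
\]
\end{lemma}
\begin{proof}
Write $\Xi_N-X=s\,\mathbf q_N$. By \eqref{eq:parabola}, $\mathbf q_N\to(e,\lambda+s\mathsf a(e))$ in $C^\infty$. Put $r=s|\mathbf q_N|$ and $\bn=\mathbf q_N/|\mathbf q_N|$. In the limit, $(s,\lambda,e)\mapsto(r,\bn)$ is an embedding of $[-1,1]^2\times S^1$ into $\R\times S^2$, since $\bn$ determines $e$ and $\lambda+s\mathsf a(e)$, and $r$ then determines $s$. The same is therefore true for large $N$, and
\[
 \mathsf P_NF_N(X)=\int_{S^2}\int_\R B_N(X,r,\bn)F_N(X+r\bn)\dd r\dd\bn .
\]
The amplitudes $B_N$ are smooth, have a common compact support in $r$, and converge in $C^\infty$ to some $B_\infty\ge0$. Moreover $B_\infty(X,0,\bn)>0$ when $\bn_3=0$.

We use the following standard fact; see \cite[Section 4]{FSU}. An operator of this form with a smooth amplitude $B$ is a classical pseudodifferential operator of order $-1$. Its principal symbol is
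\[
 2\pi\int_{S^2}B(X,0,\bn)\,\delta_0(\bn\cdot\xi)\dd\bn,
\]
and its symbol seminorms are bounded by $C^k$ norms of $B$. This gives the uniform bounds and the convergence $\mathsf P_N\to\mathsf P_\infty$ in the norm $L^2(O_3)\to H^1(O_2)$. Every great circle meets the equator $\bn_3=0$, so that $\mathsf P_\infty$ is elliptic. Consequently
\[
 \|F_N\|_{L^2(O_1)}\le C\|\mathsf P_\infty F_N\|_{H^1(O_2)}+C\|F_N\|_{H^{-1}(O_3)}.
\]
The last term tends to zero because $F_N\rightharpoonup0$. Since $F_N$ is bounded in $L^2(O_3)$, we may replace $\mathsf P_\infty$ by $\mathsf P_N$.
\end{proof}

\begin{lemma}\label{lem:far}
The functions $\cA_N^{\mathrm{far}}$ are bounded in $C^2(\overline{O_2})$.
\end{lemma}
\begin{proof}
By \eqref{eq:polar}, $\cA_N^{\mathrm{far}}(X)=\int k_N(y,V)f(\exp_yV)\dd V$, where
\[
 k_N=\frac2{\ell|V'|^2}\,\zeta\Bigl(\frac{V_3}{\sqrt\ell\,|V'|}\Bigr)
 \Bigl(1-\zeta\Bigl(\frac{|V'|}{\sqrt\ell}\Bigr)\Bigr)w(y,V)^2 .
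\]
Call a sequence of smooth kernels $k$ admissible if it is supported where $(y,V)\in\cK$, $|V'|\ge\sqrt\ell/2$ and $|V_3|\le\sqrt\ell|V'|$, and if, for all orders,
\[
 |\partial_y^{\,m}\partial_{V'}^{\,m'}\partial_{V_3}^{\,m''}k|\le C\ell^{-1}|V'|^{-2-|m'|}(\sqrt\ell\,|V'|)^{-m''}.
\]
Since $|V'|$ is bounded on $\cK$, the sequence $k_N$ is admissible. For an admissible kernel, \eqref{eq:polar} and Lemma~\ref{lem:tail} give
\[
 \Bigl|\int k\,f(\exp_yV)\dd V\Bigr|\le CT_{N,1/2}(X)\le C .
\]
It suffices to show that differentiation in $X$ preserves this class of integrals.

The vector fields $Z_i=-(\mathrm d_V\exp_y)^{-1}\partial_{y_i}\exp_yV$ are smooth near $\cK$, and $\partial_{y_i}+Z_i\cdot\partial_V$ annihilates $\exp_yV$. We have $\partial_{X_i}=\ell_i\partial_{y_i}$, with $\ell_1=\ell_2=\sqrt\ell$ and $\ell_3=\ell$. Integration by parts gives
\[
 \partial_{X_i}\int k\,f(\exp_yV)\dd V
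 =\int\bigl\{\ell_i\partial_{y_i}k+\operatorname{div}_V(k\,\ell_iZ_i)\bigr\}f(\exp_yV)\dd V .
\]
This holds for smooth $f$, and by approximation for $f\in L^2$. At $V=0$, the vector $Z_i$ is minus the $i$th coordinate vector. Hence its third component $Z_{i,3}$ is $O(|V|)$ for $i=1,2$. On the support of $k$ we also have $\sqrt\ell\le2|V'|$. Thus, for $i=1,2,3$,
\[
 |\ell_iZ_i'|\le C|V'|,\qquad |\ell_iZ_{i,3}|\le C\sqrt\ell\,|V'| .
\]
The same bounds hold for the $y$-derivatives, and all other derivatives of $\ell_iZ_i$ are $O(\sqrt\ell)$. These factors compensate for the loss caused by $\partial_{V'}$ and $\partial_{V_3}$, respectively. The kernel in braces is therefore admissible.
\end{proof}

We can now finish the proof of Proposition~\ref{prop:ray}. By \eqref{eq:JN}, $\|\cA_N\|_{L^2(O_2)}\le C\mathsf d_N$. By \eqref{eq:FN} and the last two lemmas, $\|\cA_N\|_{H^{1+\sigma}(O_2)}\le C\mathsf m_N$. Interpolation and \eqref{eq:small} give
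\[
 \|\cA_N\|_{H^1(O_2)}\le C\mathsf d_N^{\,\mu}\,\mathsf m_N^{1-\mu}\longrightarrow0 .
\]
Since $F_N\to0$ in $H^{-1}(O_3)$, we have $\mathsf P_NF_N\to0$ in $L^2(O_2)$. Hence $\cA_N^{\mathrm{far}}\to0$ in $L^2(O_2)$, and then in $H^1(O_2)$ by Lemma~\ref{lem:far}. It follows that $\mathsf P_NF_N\to0$ in $H^1(O_2)$. Lemma~\ref{lem:near} gives $\|F_N\|_{L^2(O_1)}\to0$, which contradicts \eqref{eq:FN}.\qed

\section{Proof of Theorem~\ref{thm:main}: The linear reconstruction}\label{sec:proof}

The existence of an adapted density is Lemma~\ref{lem:density}. Given the measured map, form the ray data $\cD$ in \eqref{eq:data}, with $h=P^{-1/3}$. Let $I^*$ be the adjoint of $I:\cH\to L^2(\cS)$, and define
\begin{equation}\label{eq:formula}
 p_P=(I^*I+h^{2\sigma})^{-1}I^*\cD,\qquad \cQ_P(\Lmeas-\Lref)=\rho\,p_P|_\Omega .
\end{equation}
This is linear in $\Lmeas-\Lref$. It involves neither the coefficient nor the positions of the droplets.

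The function $p_P$ minimizes $\|If-\cD\|_{L^2(\cS)}^2+h^{2\sigma}\|f\|_{H^\sigma}^2$ over $f\in\cH$. By Proposition~\ref{prop:data}, the value of this functional at $f=p$ is at most $Ch^{2\sigma}$. Therefore
\[
 \|I(p_P-p)\|_{L^2(\cS)}\le Ch^\sigma,\qquad \|p_P-p\|_{H^\sigma}\le C .
\]
Proposition~\ref{prop:ray} yields
\begin{equation}\label{eq:weighted}
 \|\varphi^N(p_P-p)\|_{L^2(\Omega)}\le Ch^{\sigma\mu}=CP^{-\vartheta_0},\qquad
 \vartheta_0=\frac{\sigma^2}{3+3\sigma}.
\end{equation}
In $\Omega$ we have $n^2_{\rec}-n^2=\omega^{-2}\rho\,(p_P-p)$ and $\varphi>0$. This proves the estimate on compact subsets.

For $0<s<1$, the set $\Omega\cap\{\varphi<s\}$ has volume at most $Cs$. H\"older's inequality and the embedding $H^\sigma(\R^3)\subset L^{6/(3-2\sigma)}(\R^3)$ bound the $L^2$ norm of $p_P-p$ on this set by $Cs^{\sigma/3}$. On its complement we use \eqref{eq:weighted}. Hence
\[
 \|p_P-p\|_{L^2(\Omega)}\le C\bigl(s^{-N}P^{-\vartheta_0}+s^{\sigma/3}\bigr).
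\]
The choice $s^{N+\sigma/3}=P^{-\vartheta_0}$ gives \eqref{eq:main} with $\vartheta=\sigma\vartheta_0/(3N+\sigma)$.\qed

\end{document}
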